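# A polylogarithmic stable range for the components of Hurwitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov and Kharlamov proved that the number of components of the Hurwitz space of $G$-covers of a curve equals the ambiguity index once every inertia class occurs sufficiently often. We show that $400\lceil\log_2|G|\rceil^3$ occurrences suffice, for every finite group and every genus of the base. The condition is needed only for a set of classes that generates $G$. Earlier general arguments require more branch points than there are elements in a conjugacy class. An example shows that a threshold of order at least $\log|G|$ is necessary. The proof is elementary and does not use the classification of finite simple groups.

## 1. Introduction

### 1.1. Setting

Let $G\ne1$ be a finite group and put $\lambda=\lceil\log_2|G|\rceil$. A strictly increasing chain of subgroups of $G$ has at most $\lambda$ steps. We write ${}^gx=gxg^{-1}$, $x^g=g^{-1}xg$ and $[a,b]=aba^{-1}b^{-1}$. The lower central series is $G_1=G$, $G_{i+1}=[G,G_i]$.

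Let $c\subset G\setminus\{1\}$ be a union of conjugacy classes that generates $G$. A *type* $\tau$ assigns an integer $\tau_C\ge1$ to each class $C\subset c$. Put $n=\sum\tau_C$.

Let $\Sigma$ be a compact connected oriented surface of genus $\gamma$ with one boundary circle. Fix $q\in\partial\Sigma$ and a set $B$ of $n$ interior points. Let $\mathcal E_{\gamma,\tau}$ be the set of surjections $\pi_1(\Sigma\setminus B,q)\to G$ with $\tau_C$ local monodromies in each class $C$. In standard generators, these are the generating tuples
$$f=(x_1,\dots,x_n;\,a_1,b_1,\dots,a_\gamma,b_\gamma)$$
with $\tau_C$ of the $x_i$ in $C$. The boundary monodromy is $x_1\cdots x_n\prod_j[a_j,b_j]$.

The $n$-strand braid group of $\Sigma$ acts on $\mathcal E_{\gamma,\tau}$. Let $F$ be a smooth complex projective curve of genus $\gamma$. The orbits with boundary monodromy $1$ correspond to the irreducible components of the Hurwitz space $\mathrm{HUR}_{G,\tau}(F)$ of marked covers of $F$ with group $G$ and type $\tau$ [KK, §2.7].

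Define
$$U=U(G,c)=\big\langle\,\hat x\ (x\in c)\ \big|\ \hat x\hat y\hat x^{-1}=\widehat{{}^xy}\,\big\rangle .$$
Let $\pi:U\to G$ send $\hat x$ to $x$, and let $\deg:U\to\mathbb Z^{c/G}$ count the generators in each class. The map $\deg$ is the abelianization. We have
$$w\hat xw^{-1}=\widehat{{}^{\pi(w)}x}\qquad(w\in U),\tag{1.1}$$
so $\ker\pi$ is central. The *ambiguity index* is $a_{(G,c)}=|\ker\pi\cap[U,U]|$. As for any central extension, $\ker\pi\cap[U,U]$ is a quotient of $H_2(G,\mathbb Z)$; see [BK] for more on this index.

The *lifting invariant* of $f$ is
$$\operatorname{inv}(f)=\hat x_1\cdots\hat x_n\prod_j[\tilde a_j,\tilde b_j]\in\deg^{-1}(\tau),$$
where $\tilde a_j,\tilde b_j\in U$ are arbitrary lifts. By (1.1), it equals $\tilde f(\partial\Sigma)$ for any lift $\tilde f$ of $f$ that sends every positive meridian $\mu$ to $\widehat{f(\mu)}$. It is therefore invariant under all homeomorphisms of $(\Sigma,B)$ that fix $\partial\Sigma$ pointwise, and in particular under braids.

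### 1.2. Previous results

In genus $0$, the lifting invariant classifies braid orbits when all $\tau_C$ are large enough. This is the Conway–Parker theorem [FV, Appendix], in the general form due to Kulikov [Ku2], Ellenberg–Venkatesh–Westerland [EVW2, Theorem 7.6.1] and Wood [Wo, Theorem 3.1].

Kulikov and Kharlamov [KK, Theorems 1 and 2] treated every genus. With unspecified thresholds, they proved two statements.

* If all $\tau_C$ are large, a non-empty space $\mathrm{HUR}_{G,\tau}(F)$ has $a_{(G,c)}$ components, and these are the topological classes of covers.
* If $\tau_C$ is large only for the classes in a generating subset $c_0\subset c$, there are at most $a_{(G,c_0)}$ components.

Samperton [Sa] gave a related stable classification under mapping class groups.

The strongest general effective results I know are those of Landesman and Levy ([LL1, Theorem 1.4.1], and [LL2] for arbitrary genus). They prove that the homology, and hence the set of components, stabilizes as one $\tau_C$ grows. Their constants are computable in terms of $|C|$ and the order of the elements of $C$. See also [Bi, §4.3] for connectivity when one class generates $G$.

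These general arguments find equal local monodromies by the pigeonhole principle, which needs more than $|C|$ branch points in the class $C$. To my knowledge, no general threshold smaller than $|C|$ was known. Much smaller thresholds are known for special families, such as transpositions [Ka] and reflections in generalized dihedral groups [Ma]. We do not improve those special cases.

### 1.3. New results

Fix a union of classes $c_0\subset c$ that generates $G$. Let $m$ be the largest order of an element of $c_0$, and put
$$T=\min\{400\lambda^3,\ 16\,m\lambda^2\}.$$

**Theorem A.** *Suppose that $\tau_C\ge T$ for every class $C\subset c_0$. Then, for every $\gamma\ge0$, the lifting invariant is a bijection from the set of braid orbits on $\mathcal E_{\gamma,\tau}$ onto $\deg^{-1}(\tau)\subset U(G,c)$.*

**Corollary B.** *Under the same hypothesis, let $F$ be any smooth complex projective curve, and choose $x_C\in C$ for each class $C\subset c$. If $\prod_Cx_C^{\tau_C}\in[G,G]$, then $\mathrm{HUR}_{G,\tau}(F)$ has exactly $a_{(G,c)}$ irreducible components. Otherwise it is empty. Two marked covers lie in the same component if and only if they differ by an orientation-preserving homeomorphism of $(F,q)$.*

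The main new point is the size of $T$. For $\mathrm{PSL}_2(\mathbb F_p)$ the nontrivial classes have size of order $p^2$, while $T=O(\log^3p)$. For the $d$-cycles in $S_d$ with $d$ even, $|C|=(d-1)!$, while $T=O(d^3\log^2d)$. Corollary B also replaces the inequality in [KK, Theorem 2] by an exact count.

Theorem 3 of [KK] now holds with a polynomial bound.

**Corollary C.** *Let $C\subset S_d$ be a class of odd permutations with at least two fixed points. If $\tau_C\ge400\lceil\log_2d!\rceil^3$, then $\mathrm{HUR}_{S_d,\tau}(F)$ is empty or irreducible.*

Section 7.3 gives a further consequence for homological stability.

A threshold of logarithmic size cannot be avoided.

**Proposition D.** *There are arbitrarily large groups $G$, each generated by one class $C$ of elements of order $3$, such that $a_{(G,C)}=1$ but $\mathrm{HUR}_{G,\tau}(\mathbb P^1)$ is reducible for some $\tau_C>\log_{13}|G|$.*

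Thus the best general threshold lies between constant multiples of $\log|G|$ and $\log^3|G|$. For bounded $m$ the upper bound is $O(\log^2|G|)$. We do not determine the optimal exponent.

### 1.4. Method

The main step is Theorem 5.2: braids can bring any prescribed element to the front of a tuple while the rest still generates $G$. To prove it, we construct a short initial block whose partial products, taken over its braid orbit, contain a coset of $[G,G]$.

The greedy construction in Section 4 is modelled on the cube-doubling argument of Babai and Szemerédi [BS]. It gives almost invariant measures. We make their error exponentially small by combining Gleason's convolution trick with the commutator contraction from the classical proof of Jordan's theorem; see [Ta] for both ideas.

Section 6 deduces a cancellation law. It uses the localization familiar from proofs of the Conway–Parker theorem, together with a connectivity argument of the kind used in homological stability.

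Throughout the proof we put
$$\kappa=\min\{192\lambda,\,4m\},\qquad L=(\kappa+7)\lambda^2 .$$
Since $m\ge2$, we have $2L+2\le(2\kappa+16)\lambda^2\le T$.

## 2. Words

Let $S$ be the monoid generated by *letters* $x\in c$ and *handles* $\mathsf h(a,b)$, with $a,b\in G$, subject to the relations below. A dot denotes multiplication in $S$, and juxtaposition denotes multiplication in $G$. In (R3) and (R4), $s=aba^{-1}$.

$$\begin{aligned}
&\text{(R1)}& x\cdot y&={}^xy\cdot x,\\
&\text{(R2)}& \mathsf h(a,b)\cdot x&={}^{[a,b]}x\cdot\mathsf h(a,b),\\
&\text{(R3)}& x\cdot\mathsf h(a,b)&={}^{xs}x\cdot\mathsf h(xa,b),\\
&\text{(R4)}& {}^sx\cdot\mathsf h(a,b)&={}^{ab}x\cdot\mathsf h(a,bx^{-1}).
\end{aligned}$$

These are the relations of the strong covering semigroup of [KK, §§1.5, 2.5], with the last one rewritten using (R2). Relation (R1) is a half twist, and (R2) is a change of the system of loops. Relations (R3) and (R4) push a branch point through a handle.

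We use the following fact from [KK]: *two tuples whose words $x_1\cdot\ldots\cdot x_n\cdot\mathsf h(a_1,b_1)\cdot\ldots\cdot\mathsf h(a_\gamma,b_\gamma)$ are equal in $S$ lie in the same braid orbit.*

The relations preserve the following data of $W\in S$:

* the number of handles;
* the number $n_C(W)$ of letters in each class $C$;
* the product $\pi(W)\in G$, where $\pi(\mathsf h(a,b))=[a,b]$;
* the subgroup generated by all entries of the letters and handles.

Call $W$ *full* if this subgroup is $G$. The *depth* of $W$ is
$$\operatorname{dp}(W)=\min_{C\subset c_0}n_C(W).$$

Let $M\subset S$ consist of the elements without handles, and let $M_0\subset M$ consist of those with all letters in $c_0$. For $u\in M$, write $|u|$ for its length, and ${}^gu$, $u^g$ for its letterwise conjugates. For letters $x,y$, for $W\in S$ and for $u\in M$, relations (R1) and (R2) give
$$W\cdot x={}^{\pi(W)}x\cdot W,\qquad x\cdot u={}^xu\cdot x,\qquad u\cdot x=x\cdot u^x,\tag{2.1}$$
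$$x\cdot y={}^{xy}x\cdot{}^{xy}y={}^{xy}x\cdot{}^xy.\tag{2.2}$$

We write $W\xrightarrow{u}W'$, and say that $u$ is *extracted* from $W$, if
$$W=u\cdot W',\qquad u\in M_0,\qquad W'\text{ is full}.$$
An extraction lowers the depth by at most $|u|$. Let $A(W)\subset c_0$ be the set of single letters that can be extracted from $W$. For $u\in M$, put
$$P(u)=\{\pi(u_1):u=u_1\cdot u_2\},\qquad D(u)=\{x\in c:u=x\cdot u_2\text{ for some }u_2\}.$$
Empty factors are allowed, so $D(u)\cup\{1\}\subset P(u)$. By (2.1), every letter of every word representing $u$ lies in $D(u)$. If $u$ can be extracted from $W$, then $D(u)\subset A(W)$.

**Lemma 2.1.** *Let $u,v\in M$ and $p\in P(u)$.*

1. *$P(u)P(v)\subset P(u\cdot v)$.*
2. *For every letter $x$ there is $u'\in M$ with $u\cdot x={}^px\cdot u'$. Hence ${}^pD(v)\subset D(u\cdot v)$.*
3. *If $W\xrightarrow{u}W'$, then ${}^pA(W')\subset A(W)$. In particular, $A(W')\subset A(W)$.*

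*Proof.* Let $u=u_1\cdot u_2$ with $\pi(u_1)=p$, and let $v=v_1\cdot v_2$. By (2.1),
$$u\cdot v=u_1\cdot v_1\cdot u_2^{\pi(v_1)}\cdot v_2,\qquad u\cdot x={}^px\cdot u_1\cdot u_2^x.$$
The first identity gives (1). The second gives (2) and (3). ∎

## 3. The extractable letters generate $G$

**Lemma 3.1.** *If $W\in S$ is full and $\operatorname{dp}(W)\ge4\lambda^2$, then $A(W)$ generates $G$.*

*Proof.* Put $K(W)=\langle A(W)\rangle$. Extraction can only decrease this subgroup. If an extraction of at most $2\lambda$ letters decreases it strictly, perform that extraction and repeat. This happens at most $\lambda$ times.

It therefore suffices to prove that $K:=K(W)$ equals $G$ under two assumptions: $\operatorname{dp}(W)\ge2\lambda^2>\lambda$, and no extraction of at most $2\lambda$ letters changes $K$.

In a word for $W$, choose at most $\lambda$ symbols whose entries generate $G$. Each class $C\subset c_0$ has a letter outside this choice. Move that letter to the front by the first rule of (2.1), which leaves the other symbols unchanged. This shows that $K$ meets every class in $c_0$. Since $c_0$ generates $G$, it remains to prove that $K$ is normal.

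By our assumption we can extract, one letter at a time, two words $X,Y$ of length at most $\lambda$, each of which generates $K$. Write
$$W=X\cdot Y\cdot w_1\cdot\ldots\cdot w_r,$$
where the $w_i$ are letters or handles whose entries generate $G$. We show by induction on $i$ that the entries of $w_i$ normalize $K$.

Let $V=w_1\cdot\ldots\cdot w_{i-1}$ and $V'=w_{i+1}\cdot\ldots\cdot w_r$. We have $Y\cdot V=V\cdot Y'$, where $Y'=Y^{\pi(V)}$ generates $K$ by the induction hypothesis. For any letter $x$ of $Y'$, write $Y'=Y''\cdot x$, with the letters of $Y''$ in $K$. Then
$$W=Z\cdot x\cdot w_i\cdot V',\qquad Z=X\cdot V\cdot Y'',$$
and $\pi(Z)$ normalizes $K$.

Suppose that $x\cdot w_i=x'\cdot w'$, where $x'$ is conjugate to $x$. Suppose also that $K$ and the entries of $w'$ generate a subgroup containing the entries of $w_i$. Then $Z\cdot w'\cdot V'$ is full. Hence ${}^{\pi(Z)}x'\in A(W)$, and so $x'\in K$. We apply this observation for every letter $x$ of $Y'$.

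* If $w_i$ is a letter $z$, then (2.2) gives ${}^{xz}x\in K$, so ${}^zx\in K$. Hence $z$ normalizes $K$.
* If $w_i=\mathsf h(a,b)$, then (R3) gives ${}^{xs}x\in K$. Hence $s$ normalizes $K$, and the elements $k=x^s$ generate $K$. Now (R4), applied to ${}^sk\cdot\mathsf h(a,b)$, gives ${}^{ab}k\in K$. Thus $ab=sa$ normalizes $K$, and so do $a$ and $b$.

This completes the induction. ∎

Extracting letters that successively enlarge the generated subgroup gives the following.

**Corollary 3.2.** *If $W$ is full and $\operatorname{dp}(W)\ge4\lambda^2+\lambda$, then a full word of length at most $\lambda$ can be extracted from $W$.*

## 4. Almost invariant measures

We work in the group algebra $\mathbb R[G]$ with the $\ell^1$ norm. This norm is submultiplicative and invariant under multiplication by group elements. For fixed $\alpha\in\mathbb R[G]$, the function $g\mapsto\|\alpha(g-1)\|$ is subadditive and takes the same value at $g$ and $g^{-1}$.

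**Lemma 4.1.** *Let $W$ be full and $0<\varepsilon\le1$. There is an extraction $W\xrightarrow{u}W'$ with $|u|\le\lambda/\varepsilon$ such that the uniform probability measure $\nu$ on $P(u)$ satisfies*
$$\|\nu(x-1)\|\le2\varepsilon\qquad\text{for all }x\in A(W').$$

*Proof.* Start with $u$ empty. If some $x\in A(W')$ satisfies $|P(u)x\setminus P(u)|>\varepsilon|P(u)|$, extract it and replace $u$ by $u\cdot x$. By Lemma 2.1(1), this multiplies $|P(u)|$ by more than $1+\varepsilon\ge2^\varepsilon$. The process therefore stops after at most $\lambda/\varepsilon$ steps. When it stops, the required inequality holds. ∎

**Proposition 4.2.** *If $W$ is full and $\operatorname{dp}(W)\ge L$, one can extract a word $u$ with $|u|\le\kappa\lambda^2$ such that $P(u)$ contains a coset of $G_{\lambda+1}$.*

*Proof.* Put $\varepsilon=1/\kappa$ and apply Lemma 4.1 $\lambda$ times:
$$W=W_\lambda\xrightarrow{u_\lambda}W_{\lambda-1}\xrightarrow{u_{\lambda-1}}\cdots\xrightarrow{u_1}W_0 .$$
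Let $u=u_\lambda\cdot\ldots\cdot u_1$. Then $|u|\le\kappa\lambda^2$ and $\operatorname{dp}(W_0)\ge7\lambda^2$. By Lemma 3.1, $A=A(W_0)$ generates $G$. Let $\ell$ denote word length in $G$ with respect to $A\cup A^{-1}$.

Let $\nu_i$ be the uniform probability measure on $P(u_i)$, and put
$$\nu=\nu_\lambda\cdots\nu_1,\qquad Q_i=P(u_i)\cdots P(u_1),\qquad Q_0=\{1\}.$$
The support of $\nu$ is $Q_\lambda\subset P(u)$.

For $p\in Q_i$ and $x\in A$, Lemma 2.1 gives ${}^px\in A(W_i)$. Since $p(x-1)=({}^px-1)p$, Lemma 4.1 and subadditivity give
$$\|\nu_{i+1}\,p\,(g-1)\|\le2\varepsilon\,\ell(g)\qquad(0\le i<\lambda,\ p\in Q_i,\ g\in G).\tag{4.1}$$

We will find a subgroup $N\supset G_{\lambda+1}$ generated by elements $h$ that satisfy
$$\|\nu(h-1)\|\le2\cdot4^{-\lambda}.\tag{4.2}$$
This suffices, for the following reason. Every element of $N$ is a product of fewer than $|G|$ such generators, so $\|\nu(h-1)\|<2/|G|$ for all $h\in N$. The coefficients of $\nu(h-1)$ sum to zero, so each has absolute value less than $1/|G|$. If $g$ is a point of $\nu$-mass at least $1/|G|$, it follows that $gN$ lies in the support of $\nu$.

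**Case 1: $\kappa=4m$.** Let $x\in A$ have order $k\le m$. The element $\nu_i\cdots\nu_1(x-1)^i$ is supported on $Q_i\langle x\rangle$. Powers of $x$ commute with $x-1$, so (4.1) gives $\|\nu_{i+1}g(x-1)\|\le2\varepsilon$ for every $g$ in this support. By induction on $i$,
$$\|\nu(x-1)^\lambda\|\le(2\varepsilon)^\lambda.$$

Put $\xi=\frac1k\sum_{j=0}^{k-1}jx^j$. Then $\|\xi\|\le m/2$ and $(x-1)\xi=1-\frac1k\sum_{j=0}^{k-1}x^j$. Hence $(x-1)^2\xi=x-1$, and so $x-1=(x-1)^\lambda\xi^{\lambda-1}$. Since $m\ge2$, we obtain
$$\|\nu(x-1)\|\le(\varepsilon m)^\lambda=4^{-\lambda}.$$
Thus we can take $N=\langle A\rangle=G$.

**Case 2: $\kappa=192\lambda$.** We proceed in three steps.

*Step 1: commutators contract.* For $0\le j\le\lambda$, define
$$\rho_j(g)=\max\big\{\|\nu_{i+j}\cdots\nu_{i+1}\,p\,(g-1)\|:\ 0\le i\le\lambda-j,\ p\in Q_i\big\}.$$
Thus $\rho_0\le2$ and $\rho_\lambda(g)=\|\nu(g-1)\|$. We claim that, for $j<\lambda$ and $f,g\in G$,
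$$\rho_{j+1}([f,g])\le4\varepsilon\big(\ell(f)+\ell(g)\big)\max\{\rho_j(g),\rho_j({}^fg)\}.\tag{4.3}$$

Fix $i\le\lambda-j-1$ and $p\in Q_i$. We multiply the identity
$$([f,g]-1)gf=(f-1)(g-1)-(g-1)(f-1)$$
on the left by $\nu_{i+j+1}\cdots\nu_{i+1}p$ and bound the two terms on the right.

For the first term, put $\alpha=\nu_{i+1}p(f-1)$. It has norm at most $2\varepsilon\ell(f)$ and is supported on $Q_{i+1}\cup Q_{i+1}f$. Expand $\alpha$ as a linear combination of group elements and use $f(g-1)=({}^fg-1)f$. This gives
$$\|\nu_{i+j+1}\cdots\nu_{i+2}\,\alpha\,(g-1)\|\le2\varepsilon\ell(f)\max\{\rho_j(g),\rho_j({}^fg)\}.$$

For the second term, put $\beta=\nu_{i+j}\cdots\nu_{i+1}p(g-1)$. It has norm at most $\rho_j(g)$ and is supported on $Q_{i+j}\cup Q_{i+j}g$. Expand $\beta$, and use $g(f-1)=({}^gf-1)g$ together with (4.1). This gives
$$\|\nu_{i+j+1}\,\beta\,(f-1)\|\le2\varepsilon\big(\ell(f)+2\ell(g)\big)\rho_j(g).$$
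Adding the two bounds proves (4.3).

*Step 2: short normal generators of the lower central series.* We have $\operatorname{dp}(W_0)\ge4\lambda^2+\lambda(\lambda+1)$. By Corollary 3.2, full words $X_0,\dots,X_\lambda$ can be extracted successively from $W_0$. They are auxiliary and do not become part of $u$. Writing $x\in X_j$ when $x$ is a letter of $X_j$, define
$$\Pi_0=\{(1,x):x\in X_0\},\qquad \Pi_{j+1}=\{({}^yx,{}^zx):(y,z)\in\Pi_j,\ x\in X_{j+1}\},$$
and let $E_j=\{y^{-1}z:(y,z)\in\Pi_j\}$.

By Lemma 2.1(2) and induction, both members of a pair in $\Pi_j$ lie in $D(X_0\cdot\ldots\cdot X_j)\cup\{1\}\subset A\cup\{1\}$. In particular, $\ell(e)\le2$ for every $e\in E_j$.

For any group elements $x,y,z$ we have
$$({}^yx)^{-1}\,{}^zx={}^y[x^{-1},y^{-1}z].\tag{4.4}$$
Since $X_{j+1}$ generates $G$, it follows that the normal closure of $E_{j+1}$ is $[G,H]$, where $H$ is the normal closure of $E_j$. As $E_0$ generates $G$, the normal closure of $E_j$ is $G_{j+1}$.

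*Step 3: iteration.* Put
$$\delta_j=\max\{\rho_j({}^ge):\ e\in E_j,\ \ell(g)\le3\lambda-2j\}.$$
Let $e'\in E_{j+1}$ and $\ell(g)\le3\lambda-2j-2$. By (4.4), $e'={}^y[x^{-1},e]$ with $e\in E_j$ and $\ell(x),\ell(y)\le1$. With $h=gy$ we have
$${}^ge'=[{}^hx^{-1},{}^he],\qquad \ell({}^hx^{-1})+\ell({}^he)\le4\ell(h)+3\le12\lambda .$$
Both $h$ and $hx^{-1}$ have length at most $3\lambda-2j$. So (4.3) gives
$$\delta_{j+1}\le48\varepsilon\lambda\,\delta_j=\delta_j/4.$$
Hence $\delta_\lambda\le2\cdot4^{-\lambda}$. In other words, (4.2) holds for all ${}^ge$ with $e\in E_\lambda$ and $\ell(g)\le\lambda$.

Finally, the subgroups $N_r=\langle{}^ge:e\in E_\lambda,\ \ell(g)\le r\rangle$ increase with $r$, so $N_r=N_{r+1}$ for some $r\le\lambda$. This $N_r$ is normalized by $A$ and is therefore normal. Thus $N_\lambda=G_{\lambda+1}$, and we take $N=N_\lambda$. ∎

## 5. The extraction theorem

**Proposition 5.1.** *If $W$ is full and $\operatorname{dp}(W)\ge L$, one can extract a word $u$ with $|u|\le(\kappa+1)\lambda^2$ such that $P(u)$ contains a coset of $[G,G]$.*

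*Proof.* Start with the word from Proposition 4.2. Suppose that $P(u)\supset gN$, where $G_{i+1}\subset N\subsetneq G_i$ and $2\le i\le\lambda$. Such a subgroup $N$ is normal. We will extract $i$ more letters and replace $N$ by a larger subgroup of $G_i$. At most $\lambda$ such steps lead from $G_{\lambda+1}$ to $G_2$. The depth stays at least $6\lambda^2$, so Lemma 3.1 applies throughout.

The iterated commutator
$$\phi(x_1,\dots,x_i)=[x_i^{-1},[\,\cdots[x_3^{-1},[x_2^{-1},x_1]]\cdots]]$$
induces a nontrivial map $G^i\to G_i/N$ that is a homomorphism in each variable. By Lemma 3.1, we can extract $x_1,\dots,x_i$ successively so that, at each stage, this map is not identically trivial in the remaining variables. Then $e=\phi(x_1,\dots,x_i)\notin N$.

For $k\ge0$, define
$$y_2(k)={}^{(x_1x_2)^k}x_2,\qquad y_{j+1}(k)={}^{y_j(k)}x_{j+1}.$$
Iterating (2.2) shows that $y_2(k)\in D(x_1\cdot x_2)$. Lemma 2.1(2) then gives $y_i(k)\in D(v)$, where $v=x_1\cdot\ldots\cdot x_i$.

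We have
$$y_2(0)^{-1}y_2(k)=[x_2^{-1},(x_1x_2)^k]\equiv[x_2^{-1},x_1]^k\pmod{G_3}.$$
By (4.4) and induction, $y_i(0)^{-1}y_i(k)\equiv e^k\pmod{G_{i+1}}$. Therefore
$$P(u\cdot v)\supset gN\,P(v)\supset g\,y_i(0)\,\langle N,e\rangle ,$$
as required. ∎

**Theorem 5.2.** *Let $W$ be full with $\operatorname{dp}(W)\ge L$. Let $z\in C\subset c$, where $n_C(W)\ge1$. Then $W=z\cdot W'$ with $W'$ full. If $W\in M$, then also $W=W''\cdot z$ with $W''$ full.*

*Proof.* Extract $u$ as in Proposition 5.1, with $P(u)\supset g[G,G]$. The remaining depth is at least $6\lambda^2$. By Corollary 3.2 we can then extract two full words $X,Y$ of length at most $\lambda$. What remains still contains a letter of $C$. Moving that letter by the first rule of (2.1), we get
$$W=u\cdot x\cdot X\cdot Y\cdot V,\qquad x\in C .$$

Any letter $y$ of $X$ can be moved to the front of $X$, at the cost of conjugating other letters of $X$. Now apply (2.2) to $x\cdot y$. This replaces $y$ by ${}^xy$ and conjugates $x$ by ${}^xy$, which is congruent to $y$ modulo $[G,G]$.

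These operations do not change the images in $G/[G,G]$ of the letters of $X$, and those images generate $G/[G,G]$. By repetition we can therefore arrange that
$$x\cdot X={}^hx\cdot X',$$
with $h$ in any prescribed coset of $[G,G]$.

Write $z={}^kx$ and choose $h\in g^{-1}k[G,G]$. Then $p=kh^{-1}$ lies in $P(u)$. By Lemma 2.1(2), $u\cdot{}^hx=z\cdot u'$. Hence $W=z\cdot W'$ with $W'=u'\cdot X'\cdot Y\cdot V$, which is full because $Y$ is.

If $W\in M$, then $z\cdot W'={}^zW'\cdot z$, and ${}^zW'$ is full. ∎

## 6. Cancellation

Fix a class $C\subset c_0$. A *splitting* of $v\in M$ is a pair $(v_1,y)$ with $v=v_1\cdot y$, where $v_1$ is full and $y\in C$. Two splittings are *adjacent* if they have the form
$$(v_0\cdot y',\,y),\qquad(v_0\cdot z',\,z),$$
where $v_0$ is full, $y',z'\in C$, and $y'\cdot y=z'\cdot z$.

**Lemma 6.1.** *If $v$ is full and $n_C(v)\ge2\lambda+3$, then any two splittings of $v$ are joined by a chain of adjacent splittings.*

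*Proof.* Let $\mathbf x=(x_1,\dots,x_n)$ be a word representing $v$. Call a set of positions *removable* if its letters lie in $C$ and the other letters generate $G$. By (2.1), a removable position $i$ gives the splitting
$$\sigma(\mathbf x,i)=\big(\mathbf x\text{ with }x_i\text{ deleted},\ x_i^{\,x_{i+1}\cdots x_n}\big).$$
Every splitting arises in this way from some word, with $i=n$.

Suppose that $\{i,j\}$ is removable and $i<j$. Let $v_0$ be the word with both letters deleted. Let $g$ be the product of the letters after position $i$, omitting $x_j$. Put $y'=x_i^g$ and $y=x_j^{\,x_{j+1}\cdots x_n}$. Then
$$\sigma(\mathbf x,j)=(v_0\cdot y',\,y),\qquad\sigma(\mathbf x,i)=(v_0\cdot y,\,(y')^y),$$
and these are adjacent by (R1).

Now let $i,j$ be any two removable positions. Choose a generating set of at most $\lambda$ positions avoiding $i$, and another avoiding $j$. There is a position $k$ of class $C$ outside these two sets and different from $i$ and $j$. Both $\{i,k\}$ and $\{j,k\}$ are removable. Hence all splittings coming from one word are connected.

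Finally, suppose that $\mathbf x$ and $\mathbf x'$ differ by (R1) at positions $l,l+1$. Since $n_C(v)\ge\lambda+3$, there is a removable position $k\notin\{l,l+1\}$. It is removable in both words, and $\sigma(\mathbf x,k)=\sigma(\mathbf x',k)$. Any two words for $v$ are related by such moves, so the lemma follows. ∎

Let $\zeta\in M_0$ be the word that consists of $|G|$ consecutive copies of each $x\in c_0$. Since $\pi(\zeta)=1$, it is central in $M$ by (2.1). Let $\overline M=M[\zeta^{-1}]$. Two elements $u,u'\in M$ are equal in $\overline M$ exactly when $\zeta^k\cdot u=\zeta^k\cdot u'$ for some $k$. Each $x\in c_0$ divides $\zeta$ on both sides, so it is invertible in $\overline M$.

**Proposition 6.2.** *Let $u,u'\in M$ be full and of depth at least $2L+2$. If they are equal in $\overline M$, they are equal in $M$.*

*Proof.* Call a pair $(v,w)\in M\times M_0$ *admissible* if

* $v$ and $w$ are full;
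* $L\le n_C(w)\le L+2$ for every $C\subset c_0$;
* $\operatorname{dp}(v\cdot w)\ge2L+2$.

Both members of an admissible pair have depth at least $L$, so Theorem 5.2 applies to them. Let $\approx$ be the equivalence relation generated by the *elementary moves*
$$(v\cdot y,\,w)\approx(v,\,y\cdot w)\qquad(y\in c_0)$$
between admissible pairs. Write $[\![v,w]\!]$ for the class of $(v,w)$. Equivalent pairs have the same product $v\cdot w$.

**Claim.** *Let $x\in c_0$, and let $(v,w)$ and $(v',w')$ be admissible. If $(x\cdot v,w)\approx(x\cdot v',w')$, then $(v,w)\approx(v',w')$.*

Let $C$ be the class of $x$. Consider the admissible pairs with $n_C(v\cdot w)\ge2L+3$. They form a union of equivalence classes. On this set we construct a map $R$, with values in equivalence classes, that is invariant under elementary moves and satisfies $R(x\cdot v,w)=[\![v,w]\!]$. This will prove the claim.

*Pairs with $n_C(w)>L$.* Write $v=x\cdot v_1$ with $v_1$ full, and put $R(v,w)=[\![v_1,w]\!]$.

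To see that this is well defined, suppose also that $v=x\cdot v_2$ with $v_2$ full. Then $\pi(v_1)=\pi(v_2)$. Put $y=x^{\pi(v_1)}$, so that $v_1\cdot y=v_2\cdot y=v$ by (2.1). Write $w=y\cdot w_1$ with $w_1$ full. Then $(v,w_1)$ is admissible, and
$$(v_1,w)\approx(v,w_1)\approx(v_2,w).$$

The map $R$ respects an elementary move $(v\cdot y,w)\approx(v,y\cdot w)$ with $n_C(w)>L$, because the same factorization $v=x\cdot v_1$ can be used on both sides.

*Pairs with $n_C(w)=L$.* Choose a splitting $(v_1,y)$ of $v$, and put $R(v,w)=R(v_1,y\cdot w)$. For adjacent splittings, the previous case gives
$$R(v_0\cdot y',\,y\cdot w)=R(v_0,\,y'\cdot y\cdot w)=R(v_0,\,z'\cdot z\cdot w)=R(v_0\cdot z',\,z\cdot w).$$
Since $L\ge2\lambda+3$, Lemma 6.1 shows that $R(v,w)$ is well defined.

Consider an elementary move $(v\cdot y,w)\approx(v,y\cdot w)$ with $n_C(w)=L$. If $y\in C$, then $R$ respects it by definition. If $y\notin C$, choose a splitting $(v_1,z)$ of $v$. Using $z\cdot y=y\cdot z^y$, we get
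$$R(v\cdot y,\,w)=R(v_1\cdot y,\,z^y\cdot w)=R(v_1,\,z\cdot y\cdot w)=R(v,\,y\cdot w).$$

It remains to check that $R(x\cdot v,w)=[\![v,w]\!]$ for admissible $(v,w)$. If $n_C(w)>L$, this is the definition. Otherwise choose a splitting $(v_1,y)$ of $v$. Then
$$R(x\cdot v,w)=R(x\cdot v_1,\,y\cdot w)=[\![v_1,y\cdot w]\!]=[\![v,w]\!].$$
The claim is proved.

Now choose a full $w\in M_0$ with $n_C(w)=L$ for all $C\subset c_0$. Such a word exists because $L\ge\lambda$. Repeated use of Theorem 5.2 gives $u=v\cdot w$ and $u'=v'\cdot w$, with $(v,w)$ and $(v',w)$ admissible.

Since $w$ is invertible in $\overline M$, we have $\zeta^k\cdot v=\zeta^k\cdot v'$ for some $k$. Apply the claim to cancel the letters of $\zeta^k$ one at a time. We obtain $(v,w)\approx(v',w)$, and hence $u=u'$. ∎

## 7. Proofs of the main results

### 7.1. Theorem A in genus zero

**Injectivity.** Let $u,u'\in M$ be full, of type $\tau$, and with the same lifting invariant. By Proposition 6.2, it suffices to prove that they are equal in $\overline M$.

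For each class $C\subset c\setminus c_0$, choose $x_C\in C$. Let $v$ be a word with $\tau_C\ge1$ copies of each $x_C$. By Theorem 5.2,
$$u=v\cdot u_0,\qquad u'=v\cdot u_0',\qquad u_0,u_0'\in M_0.$$
The words $u_0$ and $u_0'$ have the same image in $U$.

Let $U_0=U(G,c_0)$. The group $G$ acts on $U_0$ by ${}^g\hat y=\widehat{{}^gy}$. By (1.1), this action is conjugation by any lift of $g$. The assignment $\hat y\mapsto y$ defines a homomorphism from $U_0$ to the units of $\overline M$. The rules (2.1) extend from generators to inverses and products. So in $\overline M$ we have
$$w\cdot x={}^{\pi(w)}x\cdot w,\qquad x\cdot w={}^xw\cdot x\qquad(w\in U_0,\ x\in c).\tag{7.1}$$

Let $Z\subset U_0$ be generated by the elements $z={}^{x_C}w\,w^{-1}$, where $C\subset c\setminus c_0$ and $\pi(w)$ commutes with $x_C$. These elements lie in $\ker\pi$. They are therefore central in $U_0$, and their images are central in $\overline M$. By (7.1),
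$$z\cdot x_C={}^{x_C}w\cdot x_C\cdot w^{-1}=x_C.$$
Since $x_C$ occurs in $v$, it follows that $z\cdot v=v$ for all $z\in Z$. It is now enough to show that $u_0$ and $u_0'$ have the same image in $U_0/Z$.

Choose lifts $\tilde x_C\in U_0/Z$ of the $x_C$. Define $r:c\to U_0/Z$ by
$$r(y)=\hat y\quad(y\in c_0),\qquad r({}^gx_C)={}^g\tilde x_C.$$
This is well defined: if $g$ commutes with $x_C$ and $w$ lifts $g$, then $[\tilde x_C,w]={}^{x_C}w\,w^{-1}=1$ in $U_0/Z$.

The map $r$ is $G$-equivariant and $r(x)$ lifts $x$. Hence $r(x)r(y)r(x)^{-1}=r({}^xy)$, and $r$ defines a homomorphism $U\to U_0/Z$. Its composite with $U_0\to U$ is the quotient map. Thus $u_0$ and $u_0'$ agree in $U_0/Z$, as required.

**Surjectivity.** Let $I\subset\deg^{-1}(\tau)$ be the set of invariants of full elements $u\in M$ of type $\tau$. It is non-empty because $T\ge\lambda$.

If $x,y\in c$ are conjugate, Theorem 5.2 gives $x\cdot u=y\cdot u'$ with $u'$ full of type $\tau$. Thus $\hat y^{-1}\hat x\,I\subset I$. The set of these elements $\hat y^{-1}\hat x$ is closed under inversion and conjugation. The quotient of $U$ by the subgroup they generate is $\mathbb Z^{c/G}$, so this subgroup is $\ker\deg$. Hence $I=\deg^{-1}(\tau)$.

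### 7.2. Theorem A in arbitrary genus

Let $W\in S$ be full, of type $\tau$, with $\gamma$ handles. Extract a full word by Corollary 3.2, and then move all remaining letters to the left of the handles by (R2). This gives
$$W=u\cdot\mathsf h(a_1,b_1)\cdot\ldots\cdot\mathsf h(a_\gamma,b_\gamma),$$
with $u\in M$ full of type $\tau$.

By Theorem 5.2, we can make any $x\in c_0$ the last letter of $u$ while the preceding letters still generate $G$. Relation (R3) then replaces $a_1$ by $xa_1$, and the new $u$ is again full of type $\tau$. Since $c_0$ generates the finite group $G$, we can reach $a_1=1$. In the same way, (R4) lets us replace $b_1$ by $b_1x^{-1}$ for any $x\in c_0$, so we can reach $b_1=1$.

The handle $\mathsf h(1,1)$ commutes with all letters, so we can repeat this with each later handle. Thus
$$W=u^*\cdot\mathsf h(1,1)^\gamma,$$
where $u^*\in M$ is full of type $\tau$ and has the same lifting invariant as $W$. Theorem A now follows from the case of genus zero. ∎

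### 7.3. Consequences

*Proof of Corollary B.* By Theorem A, the components correspond to the elements of $\deg^{-1}(\tau)\cap\ker\pi$. The set $\deg^{-1}(\tau)$ is a coset of $[U,U]$, and $\pi([U,U])=[G,G]$. So the intersection is non-empty exactly when $\prod x_C^{\tau_C}\in[G,G]$. In that case it is a coset of $\ker\pi\cap[U,U]$.

Covers in one component differ by a homeomorphism, by isotopy extension. Conversely, an orientation-preserving homeomorphism of $(F,q)$ can be isotoped near $q$ so that it fixes a small disc. It therefore preserves the lifting invariant, and hence the component. ∎

*Proof of Corollary C.* The class $C$ generates $S_d$. Kulikov proved that $a_{(S_d,c)}=1$ whenever $c$ contains such a class ([Ku1]; see also [BK]). Apply Corollary B with $c_0=C$. ∎

We also record a consequence for higher homology. Let $c=c_0$ be a single class that is *non-splitting*: for every subgroup $H$, the set $c\cap H$ is empty or a single $H$-class. Let $\mathrm{Hur}^c_n$ be the homotopy quotient of $c^n$ by the Artin braid group. Let $\Theta$ be the sum over $x\in c$ of the operators that append $m$ copies of $x$.

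The rational homology of $\mathrm{Hur}_n^c$ is stable under $\Theta$ by [EVW1] and [EL, Proposition A.3.1]. Ma [Ma, §1.1.2] proves the following: if $N\ge2$ and $\Theta$ is bijective on $H_0$ for all $n\ge N-1$, then it is bijective on $H_i$ for all $n\ge i(N+1)+N$.

**Corollary 7.1.** *For non-splitting $c$, the map*
$$\Theta:H_i(\mathrm{Hur}^c_n,\mathbb Q)\to H_i(\mathrm{Hur}^c_{n+m},\mathbb Q)$$
*is an isomorphism for $n\ge(i+1)(T+2)$.*

*Proof.* Filter $H_0$ by the order of the subgroup $H$ that a tuple generates. On the graded piece belonging to $H$, only the terms of $\Theta$ with $x\in c\cap H$ contribute.

The elements $\hat x^m\in U(H,c\cap H)$ are central and conjugate, hence equal. By Theorem A for $H$, when $n\ge T$ these terms all induce the same bijection on braid orbits. So $\Theta$ is bijective on $H_0$ for $n\ge T$. Apply Ma's result with $N=T+1$. ∎

## 8. The lower bound

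*Proof of Proposition D.* The extra invariant comes from the determinant of the Burau representation.

Let $n$ be a positive multiple of $3$ and let $V=\mathbb F_{13}^{\,n-2}$. The element $t=3\in\mathbb F_{13}^\times$ has order $3$. Put
$$G=V\rtimes\langle t\rangle,\qquad C=\{(v,t):v\in V\}.$$
Then $C$ is a generating class of elements of order $3$, and $n>\log_{13}|G|$.

The $3$-part of $H_2(G,\mathbb Z)$ vanishes because a Sylow $3$-subgroup is cyclic. The $13$-part is the module of coinvariants of $\wedge^2V$, which vanishes because $t^2\ne1$. Hence $a_{(G,C)}=1$.

Let
$$H=\Big\{z\in\mathbb F_{13}^n:\ \sum_it^{i-1}z_i=0\Big\}.$$
This hyperplane contains $\mathbf 1=(1,\dots,1)$, and $H/\langle\mathbf 1\rangle$ has dimension $n-2$.

A tuple $((v_i,t))_{i=1}^n$ has product $1$ exactly when the linear map $\varphi\mapsto(\varphi(v_i))_i$ sends $V^*$ into $H$. The tuple generates $G$ exactly when the differences $v_i-v_1$ span $V$. For a tuple with product $1$, this says that the induced map
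$$V^*\to H/\langle\mathbf 1\rangle$$
is an isomorphism. Every isomorphism arises in this way. Fix bases, and let $\Delta\in\mathbb F_{13}^\times$ be the determinant of this map.

A half twist acts on $\mathbb F_{13}^n$ by
$$(z_i,z_{i+1})\mapsto\big((1-t)z_i+tz_{i+1},\ z_i\big).$$
This map has determinant $-t$. It fixes $\mathbf 1$ and the linear form defining $H$, so its determinant on $H/\langle\mathbf 1\rangle$ is also $-t$.

Now $-t=10=6^2$ is a square in $\mathbb F_{13}$. The quadratic character of $\Delta$ is therefore a braid invariant. It takes both values, so the Hurwitz space has at least two components. ∎
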